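\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\grass}{Gr}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Invariant secant varieties by elimination]{Nondefectivity of invariant secant varieties by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blomenhofer and Casarotti on nondefectivity and generic ranks of invariant cones in irreducible modules. It follows a single vector through a Gaussian elimination, in which each coordinate is removed at the cost of one general point. No stationarity lemma or apex space is needed. The same argument proves their later theorem on joins.
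\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be an irreducible affine cone of dimension $N\ge 1$ that spans a vector space $\LL$. A sum of $m$ points of $V$ depends on $mN$ parameters. One therefore expects the secant variety $\sigma_m V$ to have dimension $mN$ until it fills $\LL$, and the \emph{generic rank} $m^\circ$, at which it first does so, to be close to $(\dim\LL)/N$.

The model case is that of Waring decompositions
\[
f=\ell_1^d+\dots+\ell_m^d
\]
into powers of linear forms. For $d\ge 3$, Alexander and Hirschowitz \cite{AH} confirmed the expectation up to finitely many exceptions. If the summands are wedge products $u_1\wedge\dots\wedge u_d$, the analogous statement was conjectured by Baur, Draisma and de Graaf \cite{BDG}. In both examples, and also for Chow, Segre--Veronese and Gaussian moment varieties, $V$ is preserved by a group that acts irreducibly on $\LL$. Blomenhofer and Casarotti \cite{BC23} found that this alone confines all defects to a window around $(\dim \LL)/N$.

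\subsection{Contributions}
We give a simpler proof of their main result \cite[Theorem 3.4]{BC23}, which is Theorem~\ref{thm:interval} below. It yields their bounds \cite[Theorem 1.1]{BC23} in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be any group, $\LL$ an irreducible $G$-module, and $V\subseteq\LL$ a $G$-invariant irreducible affine cone of dimension $N\ge1$. Then:
\begin{enumerate}
\item $V$ is $m$-nondefective whenever $m\le \frac{\dim\LL}{N}-(N-1)$.
\item The generic rank satisfies $\frac{\dim\LL}{N}\le m^\circ\le\frac{\dim\LL}{N}+(N-1)$.
\end{enumerate}
\end{theorem}

The statement in \cite{BC23} has $N$ in place of $N-1$. This small gain is implicit in the original argument, so our contribution is the proof. It also applies unchanged to points taken from several different varieties, a case which required a separate and considerably longer argument in \cite{BC25}.

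\subsection{Organization}
Section~\ref{sec:prelim} recalls two standard facts. The whole proof is in Section~\ref{sec:elim}. Section~\ref{sec:appl} contains an example and two further uses of the argument, none of which is needed for the main result.

\subsection{Techniques and attribution}
The earlier proofs that we know of rest on a stationarity lemma. It appears in \cite{BC23}, and in special cases in the work of {\AA}dlandsvik \cite{Ad} and Nenashev \cite{Ne}. One intersects a fixed space $U$ with the span of $m$ general tangent spaces, and studies how the dimension of the intersection grows with $m$.

We instead take one vector in the intersection and scale one of its coordinates to $1$. If the vector moves with the points, then the difference of two of its values has a zero in that coordinate. Repeating this, we reach a vector that does not move, and its translates under $G$ span $\LL$.

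Scaling a solution and subtracting a conjugate of it is a classical device, which we borrow from Artin's treatment of independence of characters and of fixed fields \cite[Chapter II]{Ar}. The use of finitely many translates of a fixed vector is taken from \cite{Ne}. The final parameter count is that of \cite{Ne,BC23}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$, and all vector spaces are finite-dimensional. A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty Zariski open subset. Finitely many such properties then hold simultaneously for a general point. We write $\grass(N,\LL)$ for the Grassmannian of $N$-dimensional subspaces of $\LL$.

For an irreducible affine cone $V\subseteq\LL$ of dimension $N$, the secant variety $\sigma_mV$ is the closure of the image of the addition map $V^m\to\LL$. One calls $V$ \emph{$m$-nondefective} if $\dim\sigma_mV=\min\{mN,\dim\LL\}$. Differentiating the addition map gives the following.

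\begin{lemma}[Terracini \cite{Te}]\label{lem:terracini}
For general $(x_1,\dots,x_m)\in V^m$,
\[
\dim\sigma_mV=\dim\,(T_{x_1}V+\dots+T_{x_m}V).
\]
\end{lemma}

\begin{remark}\label{rem:cramer}
Let $A$ be a matrix of rational functions on an irreducible variety $Z$. Since rank is read off from minors, the rank of $A(z)$ for general $z$ equals the rank of $A$ over the field $\C(Z)$. Hence a basis of $\ker A$ over $\C(Z)$ evaluates to a basis of $\ker A(z)$ for general $z$.
\end{remark}

\section{The elimination lemma}\label{sec:elim}

Let $\LL$ be an irreducible $G$-module. An \emph{equivariant family} of rank $N\ge1$ is a $G$-equivariant morphism
\[
T\colon X\to\grass(N,\LL),\qquad p\mapsto T_p,
\]
where $X$ is an irreducible variety on which $G$ acts by automorphisms. Fix such a family. For $x=(x_1,\dots,x_m)\in X^m$, put
\[
S(x)=T_{x_1}+\dots+T_{x_m}.
\]
In a chart of the Grassmannian, $T_p$ has a basis $t_1(p),\dots,t_N(p)$ that depends rationally on $p$.

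\begin{lemma}[Elimination Lemma]\label{lem:elim}
Let $U\subseteq\LL$ be any subspace of dimension $n\ge1$. If $U\cap S(x)\ne0$ for general $x\in X^m$, then $S(x)=\LL$ for general $x\in X^{m+n-1}$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $m$ at once. Apply Remark~\ref{rem:cramer} to the linear system $u=\sum c_{ij}t_j(x_i)$ in the unknowns $u\in U$ and $c_{ij}$. It gives a nonzero rational map $u\colon X^m\dashrightarrow U$ with $u(x)\in S(x)$ for general $x$. Divide $u$ by one of its nonzero coordinates, so that $\lambda(u)=1$ for a linear form $\lambda$ on $U$.

Suppose that $u$ is constant, as it must be if $n=1$. For each $g\in G$, we have $gu\in gS(g^{-1}x)=S(x)$ for general $x$. Since $\LL$ is irreducible, finitely many of the vectors $gu$ span it. So $S(x)=\LL$ already for general $x\in X^m$.

Otherwise $u$ depends on one of its arguments, say the last. Then
\begin{equation}\label{eq:difference}
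u(x_1,\dots,x_{m-1},x_m)-u(x_1,\dots,x_{m-1},x_{m+1})
\end{equation}
is a nonzero vector of $\ker\lambda\cap S(x)$ for general $x\in X^{m+1}$. Apply the induction hypothesis to $\ker\lambda$, which has dimension $n-1$, with $m+1$ in place of $m$.
\end{proof}

\begin{remark}\label{rem:compare}
The proof in \cite{BC23} introduces the generic dimensions $a_m=\dim (U\cap S(x))$. From $a_m=a_{m+1}$ it deduces, by a chain of exchanges among $2m$ general points, that the intersection is independent of $x$. It then defines an apex space and places the intersection inside it, by a continuity argument in Pl\"ucker coordinates. Finally, it bounds the length of a strictly increasing run of the $a_m$. Nenashev's proof has the same steps, with finitely many translates in place of the apex.

The subtraction \eqref{eq:difference} replaces this analysis. No two intersections are compared, and all that remains of the exchanges is that a nonconstant function depends on one of its arguments.
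\end{remark}

The spaces $T_p$ span a nonzero submodule, so finitely many of them span $\LL$. As spanning is an open condition, there is a least integer $r$ such that $S(x)=\LL$ for general $x\in X^r$.

\begin{theorem}\label{thm:interval}
Let $Y$ be an irreducible variety and $Y\to\grass(N',\LL)$, $y\mapsto U_y$, a morphism, with $N'\ge1$. For general $(x,y)\in X^m\times Y$:
\begin{enumerate}
\item $S(x)\cap U_y=0$ if $m\le r-N'$.
\item $S(x)=\LL$ if $m\ge r$.
\end{enumerate}
Thus one of the two holds for every $m$ outside an interval of $N'-1$ integers.
\end{theorem}

\begin{proof}
Part (2) holds by the definition of $r$. For (1), let $s$ be the maximum of $\dim S(x)$ on $X^m$. The condition $\dim(S(x)+U_y)\ge s+N'$ is open in $(x,y)$ and implies $S(x)\cap U_y=0$. It is satisfied for any fixed $y$ and general $x$, since otherwise Lemma~\ref{lem:elim} would give $r\le m+N'-1$.
\end{proof}

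With $X=\P(V)$ and $Y=\P(V')$ for invariant cones $V$ and $V'$, this is \cite[Theorem 3.4]{BC23}. The second family need not be equivariant.

\begin{cor}\label{cor:main}
Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
Let $X=Y$ be the smooth locus of $V$, and let $T_p=U_p=T_pV$. By Lemma~\ref{lem:terracini}, $r=m^\circ$. If $m\le r-N+1$, then by Theorem~\ref{thm:interval} each of $m$ general tangent spaces meets the sum of the preceding ones trivially. Hence
\[
\dim\sigma_mV=mN\qquad\text{for all } m\le r-N+1.
\]
Together with $\sigma_rV=\LL$, this gives
\[
(r-N+1)N\le\dim\LL\le rN,
\]
where the first inequality is trivial if $r<N$. This is (2). Part (1) follows because $\frac{\dim\LL}{N}-(N-1)\le r-N+1$.
\end{proof}

\section{Applications}\label{sec:appl}

Theorem~\ref{thm:main} applies to the cones over Grassmannians, Chow varieties and the other varieties discussed in \cite[Section 4]{BC23}. We do not repeat those examples, and turn to the elimination itself.

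\subsection{Quadratic Veronese varieties}
Let $V$ be the cone of squares of linear forms in $z_1,\dots,z_n$, with $G=\GL_n$ and $\LL$ the space of quadratic forms. The tangent space at $\ell^2\neq 0$ consists of the multiples of $\ell$. Hence $N=r=n$.

Take $U=T_{z_1^2}V$. It meets $T_{\ell_1^2}V$ in the vector $z_1\ell_1$, so Lemma~\ref{lem:elim} applies with $m=1$. Its proof is then ordinary row reduction. After $k$ steps, the vector $u$ is $z_1$ times a combination of $\ell_1,\dots,\ell_{k+1}$ from which $z_1,\dots,z_k$ have been eliminated. After $n-1$ steps it is the constant $z_1z_n$. Since $r=m+n-1$ here, the bound in the lemma is attained for every $n$.

\subsection{Joins}
Now let each point come from its own family, with repetitions allowed.

\begin{theorem}\label{thm:joins}
Let $T^i\colon X_i\to\grass(N_i,\LL)$, $i=1,\dots,m$, be equivariant families in an irreducible $G$-module, with $N_1\ge\dots\ge N_m$. Assume that
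\begin{equation}\label{eq:joins}
N_1+\dots+N_{j-1}+N_1(N_j-1)<\dim\LL\qquad\text{for } j=2,\dots,m.
\end{equation}
Then the sum $T^1_{x_1}+\dots+T^m_{x_m}$ is direct for general $x\in X_1\times\dots\times X_m$.
\end{theorem}

\begin{proof}
If not, there are $j\ge2$ and a point $x_j$ such that $U=T^j_{x_j}$ meets
$T^1_{x_1}+\dots+T^{j-1}_{x_{j-1}}$ nontrivially for general $x_1,\dots,x_{j-1}$. Run the proof of Lemma~\ref{lem:elim}, taking the new point in \eqref{eq:difference} from the same family as the point it replaces. After at most $N_j-1$ steps the vector is constant, and the spaces at hand span $\LL$. Each step has added one space of dimension at most $N_1$. This contradicts \eqref{eq:joins}.
\end{proof}

This contains the main theorem of \cite{BC25}, Theorem 3.3 there, for varieties whose components are $G$-invariant. The hypothesis in that paper has the additional summand $N_j$ on the left of \eqref{eq:joins}. Its proof uses partial apices, a rectangular stationarity lemma and an induction on the number of components.

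\subsection{Stationarity}
Although we did not need it, the stationarity lemma \cite[Lemma 3.2]{BC23} follows from a single elimination step. Fix a subspace $U\subseteq\LL$, and let $a_m=\dim(U\cap S(x))$ for general $x\in X^m$.

\begin{cor}
If $a_m=a_{m+1}>0$, then $S(x)=\LL$ for general $x\in X^m$.
\end{cor}

\begin{proof}
Let $H$ be a complement of $U\cap S(x)$ in $U$ for one general $x\in X^{m+1}$. By the openness used in Theorem~\ref{thm:interval}, $H\cap S(x)=0$ for general $x\in X^{m+1}$. Choose $H\subset U'\subseteq U$ with $\dim U'=\dim H+1$. Since $\dim U'+a_m>\dim U$, the space $U'$ meets $S(x)$ nontrivially for general $x\in X^m$, and it does so outside $H$. In the proof of Lemma~\ref{lem:elim} for $U'$, we may therefore take $\ker\lambda=H$. The second case of that proof is then impossible, and the first gives the claim.
\end{proof}

\end{document}
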